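\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\po}{\partial\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[The Hopf--Oleinik lemma under a cone condition]{The Hopf--Oleinik lemma under a cone condition for elliptic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

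\begin{document}

\begin{abstract}
For uniformly elliptic equations in nondivergence form, the Hopf--Oleinik estimate and the Lipschitz estimate at a prescribed boundary point require a Dini type condition on the boundary. We show that almost everywhere this condition can be dropped, for arbitrary measurable coefficients. To each operator we attach one set of Lebesgue measure zero, independent of the domain. At almost every boundary point outside this set, with respect to $(n-1)$-dimensional measure, the Lipschitz estimate holds in any open set, and an interior cone suffices for the Hopf--Oleinik estimate and for the existence of a finite nonzero normal derivative. In nontangentially accessible domains the cone is also necessary for linear growth. An example shows that the exceptional set cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction. Formulation of main results}\label{S1}

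Let $n\ge2$, and let
\begin{equation}\label{1.1}
 Lu:=\sum_{i,j}a_{ij}D_{ij}u
\end{equation}
be an operator in $\R^n$ whose coefficient matrix $a=(a_{ij})$ is symmetric, measurable, and satisfies
\begin{equation}\label{1.2}
 \nu|\xi|^2\le a\xi\cdot\xi\le\nu^{-1}|\xi|^2,\qquad \xi\in\R^n,
\end{equation}
for some $\nu\in(0,1]$. Relations such as $Lu\le0$ are understood almost everywhere, for functions $u\in W^{2,n}_{\loc}$.

By the lemma of Hopf \cite{H52} and Oleinik \cite{O52}, a positive supersolution cannot vanish faster than linearly at a boundary point touched by an interior ball. An exterior ball gives the opposite bound for subsolutions. Safonov \cite[Theorems 1.8 and 1.9]{S08} proved the following form of these two statements.

\begin{theorem}\label{T1.1}
Let $\psi\ge0$ be non-decreasing on $[0,r_0]$, with $\psi(r_0)<r_0$ and
\begin{equation}\label{1.3}
 \int_0^{r_0}r^{-2}\psi(r)\,dr<\infty .
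\end{equation}
Put $Q:=\{|x'|<r_0,\ 0<x_n-\psi(|x'|)<r_0\}$. Let $\Omega$ be a bounded open set with $0\in\po$, and let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$.

\textup{(i)} If $Q\subset\Omega$, $Lu\le0$ and $u(0)=0$, then $\liminf_{t\to0^+}u(t\bm l)/t>0$ whenever $l_n>0$.

\textup{(ii)} If $-Q$ does not meet $\Omega$, $Lu\ge0$, and $u=0$ on $\po\cap B_{r_0}$, then $u(x)/|x|$ is bounded near $0$.
\end{theorem}

Condition \eqref{1.3} is sharp. In particular $Q$ cannot be a cone, as harmonic functions in plane sectors show. Now a Lipschitz boundary may violate \eqref{1.3} at almost all of its points. Nevertheless, by Dahlberg's theorem \cite{D77}, a positive \emph{harmonic} function vanishing on such a boundary has a finite nonzero normal derivative almost everywhere. In the plane this goes back to the theory of angular derivatives and McMillan's theorem \cite{Mc69}. The aim of this paper is to obtain results of this kind for every operator \eqref{1.1}.

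We write $\sigma$ for the $(n-1)$-dimensional Hausdorff measure.

\begin{definition}\label{D1.2}
Let $\Omega$ be open. A point $z\in\po$ is a \emph{cone point} if $\Omega$ contains an open circular cone of finite height with vertex $z$. A unit vector $\bm n$ is an \emph{inner normal} at $z$ if, for each $\ve>0$, all points of
\[
 C_\ve(z,\bm n):=\{x:\ \bm n\cdot(x-z)>\ve|x-z|\}
\]
that are close enough to $z$ belong to $\Omega$.
\end{definition}

In Definition \ref{D2.4} we attach to $L$ a Borel set $\cZ\subset\R^n$ of Lebesgue measure zero. It does not depend on the domain or on the solution, and it is empty if the coefficients are constant. The next four theorems are our main results. All of them refer to this set.

\begin{theorem}\label{T1.3}
Let $\Omega\subset\R^n$ be an arbitrary open set. At $\sigma$-almost every cone point $z\in\po\setminus\cZ$ there is an inner normal $\bm n$ with the following property. If $u\in W^{2,n}_{\loc}(\Omega)$, $u>0$ and $Lu\le0$ in $\Omega$, then
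\begin{equation}\label{1.4}
 \liminf_{t\to0^+}t^{-1}u(z+t\bm l)>0\qquad\text{whenever }\ \bm l\cdot\bm n>0 .
\end{equation}
\end{theorem}

The Lipschitz estimate needs no geometric condition at all. Below, $B^0$ is any open ball.

\begin{theorem}\label{T1.4}
Let $\Omega$ be an arbitrary open set, and let $u\in W^{2,n}_{\loc}(\Omega)\cap C(\overline\Omega)$ satisfy $Lu\ge0$ in $\Omega$ and $u\le0$ on $\po\cap B^0$. Then
\begin{equation}\label{1.5}
 \limsup_{\Omega\ni x\to z}\frac{u(x)}{|x-z|}<\infty
\end{equation}
for $\sigma$-almost every $z\in(\po\cap B^0)\setminus\cZ$.
\end{theorem}

\begin{theorem}\label{T1.5}
Let $\Omega$ be an arbitrary open set, and let $u\in W^{2,n}_{\loc}(\Omega)\cap C(\overline\Omega)$ satisfy $u>0$, $Lu=0$ in $\Omega$ and $u=0$ on $\po\cap B^0$. At $\sigma$-almost every cone point $z\in(\po\cap B^0)\setminus\cZ$ there are an inner normal $\bm n$ and a number $\kappa\in(0,\infty)$ such that, for each $\ve>0$,
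\begin{equation}\label{1.6}
 u(x)=\kappa\,\bm n\cdot(x-z)+o(|x-z|)\qquad\text{as }x\to z,\ x\in C_\ve(z,\bm n).
\end{equation}
\end{theorem}

An inner normal can exist only at a cone point, so the geometric condition in Theorems \ref{T1.3} and \ref{T1.5} cannot be relaxed. In nontangentially accessible (NTA) domains it is necessary even for a much weaker form of \eqref{1.4}. The definition is recalled in Section \ref{S2}; this class contains Lipschitz domains, quasiballs, and many domains with fractal boundary.

\begin{theorem}\label{T1.6}
Let $\Omega$ be an NTA domain, and let $u$ be as in Theorem \ref{T1.5}. For $\sigma$-almost every $z\in(\po\cap B^0)\setminus\cZ$ the following are equivalent:

\textup{(i)} $z$ is a cone point;

\textup{(ii)} $\liminf_{r\to0^+}r^{-1}\sup_{\Omega\cap B_r(z)}u>0$;

\textup{(iii)} \eqref{1.6} holds with an inner normal $\bm n$ and some $\kappa\in(0,\infty)$.
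\end{theorem}

Since $\cZ$ is fixed in advance, it is negligible on most boundaries.

\begin{corollary}\label{C1.7}
\textup{(i)} For every open set $\Omega$ and almost every $y\in\R^n$, the cone points of $\Omega+y$ that lie in $\cZ$ form a $\sigma$-null set. Thus, on almost every translate of a Lipschitz domain, Theorems \ref{T1.3}--\ref{T1.5} apply at $\sigma$-almost every boundary point.

\textup{(ii)} If the coefficients do not depend on $x_n$, then $\cZ$ can be chosen so that it meets every Lipschitz graph $\{x_n=f(x')\}$ in a $\sigma$-null set.
\end{corollary}

Some exceptional set is unavoidable.

\begin{example}\label{E1.8}
Identify $\R^2$ with $\mathbb C$. In the disc $|w|<1$ let
\[
 g(w):=\ve\sum_{k\ge1}k^{-1}w^{A^k},\qquad A:=100,\qquad \Phi':=e^{g}.
\]
For small $\ve>0$, Becker's criterion shows that $\Phi$ is a conformal map onto the interior of a quasicircle $\Gamma$ (see \cite{P92}). The series is lacunary with square summable coefficients. Hence $e^g$ belongs to the Hardy space $H^1$ and has finite nonzero nontangential limits a.e.\ \cite[Ch.~V]{Z59}. So $\Gamma$ is rectifiable. Put $\Omega:=\Phi(\{1/2<|w|<1\})$ and $h(\Phi(w)):=-\log|w|$. Almost every point of $\Gamma$ is a cone point near which $h$ is nontangentially comparable to $\dist(\cdot,\Gamma)$.

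The eigenvalues of $D^2h$ are $\pm|1+wg'(w)|\,|Dh|^2$. When $h\in I_k:=[A^{-k},2A^{-k}]$, the $k$-th term of the series $wg'$ dominates the others, and $|1+wg'|\ge\ve A^k/(10k)$ for $k\ge k_0$. Take a smooth function $\chi$ on $(0,\infty)$, supported in $\bigcup_{k\ge k_0}I_k$, with $0\le\chi\le\ve A^k/(20k)$ on $I_k$ and $\int_{I_k}\chi=\ve/(40k)$. Define
\[
 u_\pm:=\Theta_\pm(h),\qquad\Theta_\pm(t):=\int_0^t\exp\Big(\pm\int_s^1\chi\Big)ds .
\]
Then $D^2u_\pm=\Theta_\pm'(h)\,(D^2h\mp\chi(h)Dh\otimes Dh)$. Where $\chi(h)=0$ this matrix has trace zero. Elsewhere its eigenvalues have opposite signs, and the ratio of their moduli is at most $3$. Hence $L_\pm u_\pm=0$ for some operators $L_\pm$ satisfying \eqref{1.2} with $\nu=1/3$. As $t\to0^+$, we have $\Theta_-(t)/t\to0$ and $\Theta_+(t)/t\to\infty$. Therefore \eqref{1.4} fails for $u_-$, and \eqref{1.5} fails for $u_+$, at almost every point of $\Gamma$. Adding dummy variables gives examples in all dimensions.
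\end{example}

The history of the boundary point lemma is surveyed by Apushkinskaya and Nazarov \cite{AN22}, who also showed that a Dini condition is necessary in convex domains \cite{AN16}. Theorem \ref{T1.1} was extended to Reifenberg type Dini conditions by Lian, Xu and Zhang \cite{LXZ}. Torres-Latorre \cite{TL} obtained estimates in $C^1$ domains; they become linear when the modulus of the boundary is Dini. Under a cone condition, Nadirashvili \cite{N83} proved that a point with a positive inner derivative can be found in each neighborhood of a boundary minimum. These results hold for all measurable coefficients, but they do not give \eqref{1.4} on a set of positive measure of a general Lipschitz boundary.

For the Laplacian, our theorems are known in substance, by \cite{D77} and, for the converse direction, \cite{AHM}. Extensions of Dahlberg's theorem to nondivergence operators assume that the coefficients satisfy a Carleson condition near the boundary, see Kenig and Pipher \cite{KP01}, Rios \cite{R03}, and Dindo\v s and Wall \cite{DW}. Without any hypothesis, harmonic measure can be singular \cite{MM80}. To our knowledge, Theorems \ref{T1.3}--\ref{T1.6} are new for measurable coefficients. As in \cite{S08}, we do not treat lower order terms.

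The proof does not use barriers or sum the errors made at different scales, since that sum diverges. Let $W$ be a positive solution of the adjoint equation, and let $M:=Wa$. Measured in a weak norm, the oscillations of $M$ over successive scales are \emph{square} summable at almost every point of $\R^n$. The deviations of a Lipschitz graph from planes are square summable at almost every point of the graph. We show that square summability is enough. To this end we test the adjoint equation with $u\log(u/\rho)$, where $\rho$ is a regularized distance. This produces an entropy of $u/\rho$ on the boundary and an energy inside, with the same sign, and the energy absorbs the errors. The gradient of $u$ is only ever integrated against $W$. This matters, because there is no unweighted $W^{1,1}$ estimate for \eqref{1.1} in dimension three \cite{LST}.

Several ingredients are borrowed. The use of $W$ as a weight comes from Bauman \cite{B84}, Fabes and Stroock \cite{FS84}, and Escauriaza and Kenig \cite{EK93}. The link between square functions and logarithmic estimates of boundary densities is from \cite{FKP}. The change of variables in Lemma \ref{L2.8} and the integration by parts \eqref{3.11} are those of the theory of Carleson coefficients \cite{KP01}. That coefficients need only be close to constants in a homogenized sense was observed, for divergence form equations, in \cite{DGMQ}. Approximation by subdomains of finite perimeter, used for Theorem \ref{T1.6}, is familiar from the study of harmonic measure, see \cite{Ba12}.

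Section \ref{S2} contains the definition of $\cZ$ and the tools. The main results are proved in Section \ref{S3}.
\medskip

\emph{Notations.} Points are $x=(x',x_n)$, and $e_n:=(0,1)$. Balls in $\R^n$ and $\R^{n-1}$ are $B_r(x)$ and $\Delta_r(x')$; the center is omitted if it is $0$. For a ball $B$, $tB$ is the concentric ball with $t$ times the radius. We write $W(E):=\int_EW\,dx$ and $P:P':=\sum P_{ij}P'_{ij}$. The letters $N$ and $c$ denote positive constants, which may change from line to line and never depend on the smoothness of the coefficients. The relation $A\approx B$ means $cB\le A\le NB$.

\section{Auxiliary statements}\label{S2}

We use freely the Aleksandrov estimate and the Krylov--Safonov Harnack and H\"older estimates \cite[Ch.~9]{GT}.

A domain $\Omega$ is \emph{NTA} \cite{JK82} if it has two properties. First, for $z\in\po$ and small $r$, each of the sets $B_r(z)\cap\Omega$ and $B_r(z)\setminus\Omega$ contains a ball of radius $cr$. Second, any $x,y\in\Omega$ with $|x-y|\le k\min(\dist(x,\po),\dist(y,\po))$ are joined by a Harnack chain whose length is bounded in terms of $k$.

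For a Lipschitz function $f$ on $\R^{n-1}$, with Lipschitz constant $K$, we put
\[
 G:=\{x_n>f(x')\},\qquad\Gamma:=\pa G,\qquad\bar x:=(x',f(x')),
\]
and $G_r(z):=\{|x'-z'|<r,\ 0<x_n-f(x')<r\}$ for $z\in\Gamma$. The domain $G$ is NTA.

The constants in the following known boundary estimates depend only on $n$, $\nu$, and the NTA constants or $K$.

\begin{itemize}
\item[(B1)] If $u\ge0$ is a subsolution in an NTA domain $\Omega$ and vanishes on $\po\cap B_r(z)$, $z\in\po$, then $\sup_{\Omega\cap B_t(z)}u\le N(t/r)^\gamma\sup_{\Omega\cap B_r(z)}u$ for $t\le r$, where $\gamma>0$. This follows from the usual radial barrier. In the same way, solutions of the Dirichlet problem in a Lipschitz domain with fixed continuous data have a modulus of continuity that is uniform over all operators with given $\nu$.
\item[(B2)] If $u>0$ is a solution in $\Omega\cap B_{Nr}(z)$ and vanishes on $\po\cap B_{Nr}(z)$, then $\sup_{\Omega\cap B_r(z)}u\le Nu(y)$ for all $y\in\Omega\cap B_r(z)$ with $\dist(y,\po)\ge cr$. This Carleson estimate follows from (B1) and the Harnack inequality, as in \cite{JK82}.
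\item[(B3)] If the coefficients are smooth, $u>0$ and $v\ge0$ are solutions in $G_{2r}(z)$, continuous in its closure, and $u=0$ on $\Gamma$, then $v/u\ge c\,(v/u)(z+re_n)$ in $G_r(z)$. This is Bauman's comparison theorem \cite{B84}, in the form of \cite[Corollary 2.7]{S08}.
\end{itemize}

The next theorem collects results of \cite{B84,FS84,FGMS,E00}.

\begin{theorem}\label{T2.1}
Let the coefficients be smooth. The adjoint equation $\sum D_{ij}(a_{ij}W)=0$ has a smooth positive solution in $\R^n$. Any such solution $W$ has the following properties, with $N=N(n,\nu)$.

\textup{(a)} For all balls $B$,
\begin{equation}\label{2.1}
 W(2B)\le NW(B),\qquad\|W\|_{L^{n/(n-1)}(B)}\le N|B|^{-1/n}W(B).
\end{equation}

\textup{(b)} If $V\ge0$ solves the adjoint equation in $2B$, then $\sup_BV/W\le N\inf_BV/W$.
\end{theorem}

The quotient $V/W$ solves an elliptic equation without a zero order term, so it also obeys the maximum principle.

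\begin{lemma}\label{L2.2}
Let the coefficients be smooth. Let $g_r(x,\cdot)$ be the Green function of $L$ in $B_r(x)$ with pole at the center $x$, extended by zero. Then
\begin{equation}\label{2.2}
 0\le g_r(x,y)-g_{r/2}(x,y)\le\frac{Nr^2W(y)}{W(B_r(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $r^2-|y-x|^2$ gives $\int g_r(x,y)\,dy\le Nr^2$. By Theorem \ref{T2.1}, applied along the sphere $\pa B_{r/2}(x)$, we have $g_r(x,\cdot)/W\le Nr^2/W(B_r(x))$ on that sphere. The difference in \eqref{2.2} solves the adjoint equation in $B_{r/2}(x)$ and in the annulus around it, and vanishes on $\pa B_r(x)$. The maximum principle finishes the proof.
\end{proof}

Now let $a$ be measurable. Let $a^m$ be its mollifications, so that $a^m\to a$ a.e., and let $L^m$ be the corresponding operators. Choose positive adjoint solutions $W^m$ with $W^m(B_1)=1$. By \eqref{2.1}, after passing to a subsequence which we fix once and for all,
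\[
 W^m\rightharpoonup W,\qquad M^m:=W^ma^m\rightharpoonup M:=Wa\qquad\text{in }L^{n/(n-1)}_{\loc}(\R^n).
\]
The limit $W$ satisfies \eqref{2.1}. So it is an $A_\infty$ weight, and $W>0$ a.e.\ \cite{CF74}. Moreover,
\begin{equation}\label{2.3}
 \int M:D^2\phi\,dx=0\qquad\text{for all compactly supported }\phi\in W^{2,n}.
\end{equation}
When we work with smooth coefficients, $W$ means any function from Theorem \ref{T2.1}, and the approximating sequence is constant.

The following is a variant of \cite[Lemma 2.2]{S08}.

\begin{lemma}\label{L2.3}
Let $O$ be a bounded open set. Suppose that $L^mv^m=0$ in $O$ and $v^m\to v$ uniformly along a subsequence. If $U\in W^{2,n}_{\loc}(O)$, $LU\le0$, and $\liminf(U-v)\ge0$ at $\pa O$, then $U\ge v$ in $O$.
\end{lemma}

\begin{proof}
Given $\ve>0$, choose an open set $O'\Subset O$ outside which $U-v\ge-\ve$. We have $L^m(U-v^m)\le(L^m-L)U$, and the right side tends to $0$ in $L^n(O')$. The Aleksandrov estimate gives $U-v\ge-\ve$ in $O'$.
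\end{proof}

We measure the oscillation of $M$ and the flatness of a graph by
\[
 \alpha(x,r):=\sup_\phi\ r^{-n}\Big|\int\phi\,M\,dy\Big|,\qquad
 \beta(x',r):=\inf_\ell\ r^{-n}\int_{\Delta_r(x')}|f-\ell|\,dy'.
\]
Here $\phi$ runs over Lipschitz functions supported in $\overline{B_r(x)}$ with $\int\phi=0$ and $|D\phi|\le1/r$, and $\ell$ runs over affine functions. Clearly
\begin{equation}\label{2.4}
 \alpha(x,r)\le(t/r)^{n+1}\alpha(y,t),\qquad\beta(x',r)\le(t/r)^n\beta(y',t)
\end{equation}
if $B_r(x)\subset B_t(y)$ and $\Delta_r(x')\subset\Delta_t(y')$, respectively.

\begin{definition}\label{D2.4}
A point $x$ does \emph{not} belong to $\cZ$ if it is a Lebesgue point of $M$ with nonzero Lebesgue value $M(x)$, and
\begin{equation}\label{2.5}
 \int_0^1\alpha(x,r)^2\,\frac{dr}r<\infty .
\end{equation}
\end{definition}

If $x\notin\cZ$, then $M(x)$ is positive definite, and $r^{-n}W(B_r(x))$ stays between two positive constants as $r\to0$.

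\begin{lemma}\label{L2.5}
The set $\cZ$ has Lebesgue measure zero. If $f$ is Lipschitz, then $\int_0^1\beta(x',r)^2\,dr/r<\infty$ for a.e.\ $x'$.
\end{lemma}

\begin{proof}
Both statements are local, so we may cut off $M$ and $f$. The function $(\int_0^\infty\alpha(x,r)^2\,dr/r)^{1/2}$ is, by \eqref{2.4}, dominated by Wilson's intrinsic square function of $M$. That square function is bounded on $L^p$ for $1<p\le2$ \cite{W07}; take $p=n/(n-1)$. The second statement follows from Dorronsoro's inequality $\iint\beta^2\,dx'dr/r\le N\|Df\|_{L^2}^2$ \cite{Do85}.
\end{proof}

Next we attach a measure to a nonnegative subsolution.

\begin{lemma}\label{L2.6}
Let $u\ge0$ be continuous in an open set $O$, with $u\in W^{2,n}_{\loc}$ and $Lu\ge0$ in $\{u>0\}$. Put $Du:=0$ on $\{u=0\}$, and
\[
 J(\phi):=-M:(2\,D\phi\otimes Du+u\,D^2\phi).
\]
There is a Radon measure $\mu\ge0$ in $O$ such that
\begin{equation}\label{2.6}
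 \int J(\phi)\,dx=\int\phi\,d\mu,\qquad\phi\in C_0^\infty(O).
\end{equation}
If $Lu=0$ in $\{u>0\}$, then $\mu$ is supported on the boundary of this set. For $B:=B_r(x)$ with $2B\Subset O$, and $k\ge1$,
\begin{gather}
 \int_BW|Du|^2\,dy\le Nr^{-2}W(B)\sup_{2B}u^2,\qquad\mu(\overline B)\le Nr^{-2}W(B)\sup_{2B}u,\label{2.7}\\
 \sup_{\frac12B}u\le N\sup_{2^{-k}B}u+N\sum_{j=0}^{k-1}\frac{4^{-j}r^2\,\mu(2^{-j}\overline B)}{W(2^{-j}B)},\label{2.8}
\end{gather}
where $N=N(n,\nu)$. The first inequality in \eqref{2.7} also holds for solutions of variable sign.
\end{lemma}

\begin{proof}
Let $\Theta_\ve$ be smooth and convex, with $\Theta_\ve=0$ on $[0,\ve]$ and $\Theta_\ve'=1$ on $[2\ve,\infty)$. Then $v:=\Theta_\ve(u)$ belongs to $W^{2,n}_{\loc}(O)$, and $Lv\ge0$. Applying \eqref{2.3} to $\phi^2v^2$ gives
\[
 2\int\phi^2MDv\cdot Dv\le-\int\big(8\phi v\,MD\phi\cdot Dv+v^2M:D^2(\phi^2)\big).
\]
Cauchy's inequality and the limit $\ve\to0$ yield the first estimate in \eqref{2.7}. For a solution of variable sign, the same computation applies with $v=u$. Next, \eqref{2.3} applied to $\phi v$ gives
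\[
 \int\phi\,W\,Lv=-\int M:(2D\phi\otimes Dv+vD^2\phi)\longrightarrow\int J(\phi)\qquad\text{as }\ve\to0 .
\]
So the nonnegative measures $W\,Lv\,dx$ converge weakly to a measure $\mu$ satisfying \eqref{2.6}. The assertion on its support and the second estimate in \eqref{2.7} follow.

To prove \eqref{2.8}, fix $\ve$. Let $H_j$ solve $L^mH_j=0$ in $2^{-j}B$ with $H_j=v$ on the boundary. Green's formula and Lemma \ref{L2.2} give
\[
 H_j(x)-H_{j+1}(x)\le\frac{N4^{-j}r^2}{W^m(2^{-j}B)}\int_{2^{-j}B}W^m|L^mv|\,dy .
\]
As $m\to\infty$, the integral tends to $\int_{2^{-j}B}W\,Lv$, since $L^mv\to Lv$ in $L^n$. By the Aleksandrov estimate, $v\le H_0+o(1)$ in $B$. By the Harnack inequality, $H_0\le NH_0(x)$ in $\frac12B$. Finally, $H_k(x)\le\sup_{2^{-k}B}u$. Add the inequalities for $j<k$, let $m\to\infty$, and then let $\ve\to0$.
\end{proof}

Let $u$ be a positive solution in an NTA domain that vanishes on the boundary near $z\in\po$, and extend it by zero. By (B1), for a fixed large $k$ the first term on the right of \eqref{2.8} is at most half of the left side. Together with \eqref{2.1}, \eqref{2.7} and (B2), this gives
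\begin{equation}\label{2.9}
 \mu(B_r(z))\approx r^{-2}W(B_r(z))\sup_{B_r(z)}u
\end{equation}
for small $r$. In particular, $\mu$ is doubling on the boundary.

We do not know a Poincar\'e inequality with the weight $W$ for general functions. The following substitute is sufficient.

\begin{lemma}\label{L2.7}
Let the coefficients be smooth, and let $Lu=0$ in a neighborhood of $4\overline B$, where $B$ has radius $r$. Let $\ell>0$ be affine, with $\sup_{4B}\ell\le2\inf_{4B}\ell$. Then $q:=u/\ell$ satisfies
\[
 \big(\osc_Bq\big)^2\le\frac{Nr^2}{W(B)}\int_{4B}W|Dq|^2\,dy,\qquad N=N(n,\nu).
\]
\end{lemma}

\begin{proof}
We may assume $B=B_1$ and $1\le\ell\le2$ in $B_4$. For $x\in B_1$ put $w:=\ell\,(q-q(x))^2=(u-q(x)\ell)^2/\ell$. Since $u$ and $\ell$ are both solutions, $Lw=2\ell\,aDq\cdot Dq\ge0$. Let $H$ be the solution in $B_3(x)$ with boundary values $w$. Then $0\le w\le H\le NH(x)$ in $B_2(x)\supset B_1$. As $w(x)=0$, we obtain
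\[
 \big(\osc_{B_1}q\big)^2\le NH(x)\le N\int g_3(x,y)|Dq(y)|^2\,dy .
\]
Multiply by $W(x)$ and integrate over $B_1$. It remains to note that, by \eqref{2.2} with $r_j:=3\cdot2^{-j}$ and by doubling,
\[
 \int g_3(x,y)W(x)\,dx\le NW(y)\sum_{j\ge0}r_j^2\int_{B_{r_j}(y)}\frac{W(x)\,dx}{W(B_{r_j}(x))}\le NW(y).\qedhere
\]
\end{proof}

Finally we describe the regularized distance. Let $\varphi\in C_0^\infty(\Delta_1)$ be even and nonnegative, with integral $1$, and let $\varphi_s(x'):=s^{1-n}\varphi(x'/s)$. Put
\[
 T(x',s):=(K+1)s+(\varphi_s*f)(x'),\qquad\Psi(x',s):=(x',T(x',s)).
\]
Since $1\le\pa_sT\le2K+1$, the map $\Psi$ is bi-Lipschitz from $\{s>0\}$ onto $G$. Define $\rho$ in $G$ by $\rho(\Psi(x',s)):=s$. We write $\nabla$ for the gradient in $(x',s)$.

\begin{lemma}\label{L2.8}
With constants depending only on $n$ and $K$,
\[
 \rho\approx x_n-f(x'),\qquad|D\rho|\le N,\qquad\rho|D^2\rho|+\rho^2|D^3\rho|\le N\beta(x',\rho).
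\]
Each entry of $\pa_sT\cdot(D^2\rho)\circ\Psi$ is a finite sum of terms $b\,\pa_jE$, where $\pa_j:=\pa/\pa x_j$ with $j\le n-1$, and
\begin{equation}\label{2.10}
 |b|+|E|\le N,\qquad s|\nabla b|+s|\nabla E|\le N\beta(x',s).
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $\varphi_s$ preserves affine functions. Hence $|\nabla^kT|\le Ns^{1-k}\beta(x',s)$ for $k=2,3$. Differentiate the identity $T(x',\rho(x))=x_n$. It shows that $D\rho$ is a smooth function of $\nabla T$, and that $D^2\rho$ is linear in $\nabla^2T$, with coefficients that are smooth functions of $\nabla T$. This gives the estimates of $\rho$, and the functions $b$.

Every second derivative of $T$ other than $\pa_s^2T$ is $\pa_jE$ with $E$ a first derivative of $T$. For the remaining one,
\[
 \pa_s^2T=\sum_{i,j\le n-1}\pa_j\big[(x_ix_j\varphi)_s*\pa_if\big].
\]
The functions in square brackets are bounded. They change by constants when an affine function is subtracted from $f$, so they satisfy \eqref{2.10}.
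\end{proof}

\section{Proof of Theorems \ref{T1.3}--\ref{T1.6}}\label{S3}

We begin with the model case of smooth coefficients and a Lipschitz graph, where the main work is done. Put
\[
 \eta(x',r):=\alpha(\bar x,r)+\beta(x',r).
\]
We identify measures on $\Gamma$ with their projections to $\R^{n-1}$.

\begin{lemma}\label{L3.1}
There is $R=R(n,K)$ with the following property. Let the coefficients be smooth, and let $f(0)=0$. Let $u\in C(B_R)$ satisfy $u>0$, $Lu=0$ in $G\cap B_R$, $u=0$ in $B_R\setminus G$, and $u(e_n)=1$. Let $F\subset\overline{\Delta}_1$ be compact and nonempty, let $0<\tau<1\le A$, and suppose that for all $y'\in F$
\begin{equation}\label{3.1}
 A^{-1}\le\frac{W(B_r(\bar y))}{r^n}\le A\quad(\tau\le r\le R),\qquad\int_\tau^R\eta(y',r)^2\,\frac{dr}r\le A .
\end{equation}
Define
\[
 d(x'):=\tau+\dist(x',F),\qquad p(x'):=\frac{u(\bar x+d(x')e_n)}{d(x')}.
\]
Then
\begin{equation}\label{3.2}
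 \int_{\Delta_1}p\,dx'\ge c,\qquad\int_{\Delta_1}p\log^+p\,dx'\le N,
\end{equation}
where $c$ and $N$ depend only on $n,\nu,K,A$.
\end{lemma}

\begin{proof}
All the balls and Harnack chains used below lie within a distance from the origin that depends only on $n$ and $K$. We take $R$ much larger than this distance. Constants may depend on $n,\nu,K,A$.

\emph{Step 1. The boundary measure.} Let $\mu$ and $J$ be as in Lemma \ref{L2.6}. By \eqref{3.1}, doubling, \eqref{2.9} and (B2),
\begin{equation}\label{3.3}
 W(B_r(\bar x))\approx r^n,\qquad\mu(\Delta_r(x'))\approx r^{n-2}u(\bar x+re_n)\qquad\text{if }cd(x')\le r\le N.
\end{equation}
In particular, $\mu(\Delta_t)\approx1$ for $t\approx1$, and $\mu(\Delta_{d(x')/2}(x'))\approx d(x')^{n-1}p(x')$. On the ball $\Delta_{d(x')/2}(x')$, both $d$ and $p$ change by bounded factors, the latter by the Harnack inequality. So Fubini's theorem gives, for $1/2\le t\le10$ and each of the functions $\phi=1$, $1+\log^+p$, $1+\log^-p$,
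\begin{equation}\label{3.4}
 \int_{\Delta_t}\phi\,p\,dx'\le N\int_{\Delta_{1+3t/2}}\phi\,d\mu,\qquad\int_{\Delta_t}\phi\,d\mu\le N\int_{\Delta_{2t}}\phi\,p\,dx'.
\end{equation}
With $\phi=1$ this proves the first inequality in \eqref{3.2}, and also $\int_{\Delta_{10}}p\,dx'\le N$. Since $p\log^-p\le1$, we get $\int_{\Delta_4}\log^-p\,d\mu\le N$.

Using a partition of unity on the scale $d$, choose smooth functions $h(x')$ and $\lambda(x')$ on $\Delta_5$ with
\[
 d\le h\le Nd,\qquad|\lambda-\log p|\le N,\qquad|D^kh|\le Nd^{1-k},\qquad|D^k\lambda|\le Nd^{-k}\quad(k=1,2).
\]
The constants for $h$ depend only on $n$. Choose $H=H(n,K)$ so large that $|f|<H$ on $\Delta_4$, and $\rho>2h+1$ when $|x'|\le4$ and $x_n\ge H$. Let $\zeta_0$ be a smooth cutoff, with $0\le\zeta_0\le1$, equal to $1$ on $\{|x'|\le3,\ |x_n|\le H\}$ and supported in $\{|x'|<4,\ |x_n|<2H\}$. In view of \eqref{3.4} and the bound for $\log^-p$, it is enough to prove
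\begin{equation}\label{3.5}
 \int\zeta_0\lambda\,d\mu\le N.
\end{equation}

\emph{Step 2. The entropy identity.} Let $\theta_0$ be smooth, with $0\le\theta_0\le1$, $\theta_0=0$ on $[0,1]$ and $\theta_0=1$ on $[2,\infty)$. Put $\theta:=\theta_0(\rho/h)$ in $G$, $\theta:=0$ outside $G$, and $\zeta:=\zeta_0\theta$. Then $\zeta\in C_0^\infty(G)$, and $|D^k\theta|\le Nd^{-k}$ for $k=1,2$.

Consider the layer $S:=\{x\in G:\ |x'|<4,\ \rho\le2h\}$. A point $y\in S$ lies in $B_{Nd(x')}(\bar x)$ whenever $|x'-y'|<d(y')/2$. Hence, by Fubini's theorem, \eqref{2.7}, (B2) and \eqref{3.3},
\begin{equation}\label{3.6}
 \int_SW\Big(\frac{|Du|}d+\frac u{d^2}\Big)dx\le N\int_{\Delta_7}p\,dx'\le N.
\end{equation}

Put $q:=u/\rho$. Because $Lu=0$,
\[
 M:D^2(u\log q)=u\,MD\log q\cdot D\log q-q\,M:D^2\rho .
\]
Apply \eqref{2.3} to $\zeta u\log q$. With
\[
 \cE:=\int\zeta u\,MD\log q\cdot D\log q\,dx,\qquad I:=\int\zeta q\,M:D^2\rho\,dx,
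\]
both of which are finite, we obtain
\begin{equation}\label{3.7}
 \cE=I+\int\log q\;J(\zeta)\,dx-2\int u\,MD\zeta\cdot D\log q\,dx .
\end{equation}

On $\supp\zeta\cap\supp D\zeta_0$ we have $\rho\approx1$, and therefore $|\log q|\le N$. By \eqref{2.7}, all terms containing a derivative of $\zeta_0$ are bounded by $N$. On $\supp D\theta$ we have $\rho\approx d$, so that
\[
 u|D\log q|\le|Du|+Nu/d,\qquad|\log q-\lambda|\le N .
\]
Thus, by \eqref{3.6}, the last term in \eqref{3.7} is bounded. We also use the rule
\[
 J(\phi_1\phi_2)=\phi_1J(\phi_2)+\phi_2J(\phi_1)-2u\,MD\phi_1\cdot D\phi_2 .
\]
Together with \eqref{3.6}, it gives
\[
 \int\log q\;J(\zeta)=\int\zeta_0\lambda\,J(\theta)+O(1)=-\int\zeta_0\lambda\,J(1-\theta)+O(1).
\]
In $S$ we have $|D^k(\zeta_0\lambda)|\le Nd^{-k}$ for $k=1,2$, because $d\ge2$ and $|\lambda|\le N$ at those points of $S$ where $D\zeta_0\ne0$. The product rule, \eqref{3.6} and \eqref{2.6} now give
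\[
 \int\zeta_0\lambda\,J(1-\theta)=\int J\big(\zeta_0\lambda(1-\theta)\big)+O(1)=\int\zeta_0\lambda\,d\mu+O(1).
\]
We have proved that
\begin{equation}\label{3.8}
 \cE+\int\zeta_0\lambda\,d\mu\le|I|+N.
\end{equation}
It remains to show that $|I|\le N+N\cE^{1/2}$.

\emph{Step 3. Whitney balls.} Take balls $B^i:=B_{\ve_0s_i}(x_i)$, where $s_i:=\rho(x_i)$, such that the balls $\frac12B^i$ cover $G$ and the balls $20B^i\subset G$ have bounded overlap. Here $\ve_0=\ve_0(n,K)$ is so small that, in $20B^i$, both $\rho$ and its first order Taylor polynomial $\ell_i$ at $x_i$ differ from $s_i$ by at most $s_i/4$. Every $B^j$ that meets $B^i$ then lies in $5B^i$. Let $\{\chi_i\}$ be a smooth partition of unity with $\supp\chi_i\subset B^i$, $\chi_i\ge c$ on $\frac12B^i$, and $|D\chi_i|\le N/s_i$.

Let $\cI$ be the set of indices for which $B^i$ meets $\supp\zeta$. Let $\cI_0\subset\cI$ consist of those for which $\zeta\equiv1$ in $20B^i$, and let $\cI_1:=\cI\setminus\cI_0$. For $i\in\cI$ we have $d(x_i')\le2s_i\le N$. Put
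\[
 q_i:=q(x_i),\qquad m_i:=q_is_i^{n-1},\qquad\delta_i:=\osc_{5B^i}\log q,\qquad\eta_i:=\eta(x_i',N_1s_i).
\]
We choose $N_1=N_1(n,K)$ so large that, by \eqref{2.4},
\[
 \alpha(x_i,20\ve_0s_i)\le N\eta_i,\qquad\beta(x',\rho(x))\le N\eta_i\quad\text{for }x\in20B^i.
\]
By \eqref{3.3} and the Harnack inequality, for $i\in\cI$,
\[
 W(B^i)\approx s_i^n,\qquad m_i\approx\mu(\Delta_{s_i}(x_i')),\qquad\delta_i+\eta_i\le N .
\]
We claim that
\begin{equation}\label{3.9}
 \sum_{\cI}\eta_i^2m_i\le N,\qquad\sum_{\cI_1}m_i\le N,\qquad\sum_{\cI}\delta_i^2m_i\le N+N\cE .
\end{equation}

For the first inequality, fix $w'$ and let $y'\in F$ be nearest to $w'$. Consider the indices $i\in\cI$ with $w'\in\Delta_{s_i}(x_i')$. At most $N$ of them have $s_i$ in a given dyadic interval. Each of them satisfies $|x_i'-y'|\le4s_i$ and $s_i\ge\tau/2$. By \eqref{2.4}, $\eta_i\le N\eta(y',r)$ for $N_2s_i\le r\le2N_2s_i$, with a suitable $N_2=N_2(n,K)\ge2$. So \eqref{3.1} bounds the sum of $\eta_i^2$ over these indices by $N$. Now integrate with respect to $d\mu(w')$.

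If $i\in\cI_1$, then either $s_i\approx1$, which happens for at most $N$ indices, or $s_i\approx d(x_i')$. In the latter case $m_i\approx\mu(\Delta_{d(x_i')/2}(x_i'))$, and these balls have bounded overlap. This proves the second inequality.

For $i\in\cI_0$, apply Lemma \ref{L2.7} to $u/\ell_i$ in $5B^i$. By Lemma \ref{L2.8}, in $20B^i$
\[
 |\log(\ell_i/\rho)|+s_i|D\log(\ell_i/\rho)|\le N\eta_i .
\]
Since $u/\ell_i\approx q_i$ and $u\approx q_is_i$ there, we obtain
\[
 \delta_i^2m_i\le N\eta_i^2m_i+N\int_{20B^i}u\,W|D\log q|^2\,dx .
\]
Summing over $\cI_0$, and using $\delta_i\le N$ on $\cI_1$, we get the third inequality.

\emph{Step 4. The estimate of $I$.} Define averaged versions of $q$ and $M$ by
\[
 \tilde q:=\sum_i\chi_iq_i,\qquad\tilde M:=\sum_i\chi_iM_i,\qquad M_i:=\frac{\int\chi_iM}{\int\chi_i}.
\]
Let $i\in\cI$, and let $\phi$ be supported in $5B^i$, with $|D\phi|\le1/s_i$. Subtracting from $\phi$ the multiple of $\chi_i$ that has the same integral, we see from the definition of $\alpha$ that
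\begin{equation}\label{3.10}
 \Big|\int\phi\,(M-M_i)\,dx\Big|\le N\eta_is_i^n .
\end{equation}
In particular, $|M_j-M_i|\le N\eta_i$ if $B^j$ meets $B^i$. Consequently, in $B^i$,
\[
 |q-\tilde q|+s_i|D\tilde q|\le N\delta_iq_i,\qquad|\tilde M-M_i|+s_i|D\tilde M|\le N\eta_i,\qquad|\tilde M|\le N .
\]
Write $I=I_1+I_2+I_3$, where
\[
 I_1:=\int\zeta(q-\tilde q)\,M:D^2\rho,\quad I_2:=\int\zeta\tilde q\,(M-\tilde M):D^2\rho,\quad I_3:=\int\zeta\tilde q\,\tilde M:D^2\rho .
\]
Since $|D^2\rho|\le N\eta_i/s_i$ in $B^i$, we have $|I_1|\le N\sum_{\cI}\delta_i\eta_im_i$. The gradient of $\chi_i\zeta\tilde qD^2\rho$ is at most $Nq_i\eta_i/s_i^2$. So \eqref{3.10} gives $|I_2|\le N\sum_{\cI}\eta_i^2m_i$.

In $I_3$ we pass to the variables $(x',s)$. By Lemma \ref{L2.8}, $I_3$ is a finite sum of integrals $\iint v\,\pa_jE\,dx'ds$ with $j\le n-1$ and $v=b\cdot(\zeta\tilde q\tilde M_{kl})\circ\Psi$. The function $v$ has compact support in $\{s>0\}$. Integrating by parts in $s$ and then in $x_j$, we get
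\begin{equation}\label{3.11}
 \iint v\,\pa_jE=-\iint s\,\pa_s(v\,\pa_jE)=\iint s\,(\pa_jv\,\pa_sE-\pa_sv\,\pa_jE).
\end{equation}
On $\Psi^{-1}(B^i)$ we have $s|\nabla E|\le N\eta_i$. On the same set, $|\nabla v|\le Nq_i(\delta_i+\eta_i)/s_i$ if $i\in\cI_0$, and $|\nabla v|\le Nq_i/s_i$ if $i\in\cI_1$. Altogether,
\[
 |I|\le N\sum_{\cI}(\delta_i\eta_i+\eta_i^2)m_i+N\sum_{\cI_1}m_i\le N+N\cE^{1/2},
\]
by Cauchy's inequality and \eqref{3.9}. Since $\cE\ge0$ is finite, \eqref{3.8} now implies \eqref{3.5}.
\end{proof}

We return to measurable coefficients.

\begin{lemma}\label{L3.2}
Let $u^m$ be positive solutions of $L^mu^m=0$ in $G_{r_0}(z_0)$, continuous in its closure and vanishing on $\Gamma$. Suppose that, along a subsequence, they converge uniformly to a function $u$ that is positive in $G_{r_0}(z_0)$. Extend all these functions by zero below $\Gamma$. Then for $\sigma$-almost every $z\in\Gamma\setminus\cZ$ with $|z'-z_0'|<r_0$, the function $f$ is differentiable at $z'$, and
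\begin{equation}\label{3.12}
 u(z+x)=\kappa\,\ell^+(x)+o(|x|),\qquad\ell(x):=x_n-Df(z')\cdot x',
\end{equation}
for some $\kappa\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu^m$ be the measure associated with $u^m$ and $W^m$. By \eqref{2.7}, we may assume that $\mu^m$ converges weakly to a measure $\mu$. From \eqref{2.9} and (B2) we get in the limit, for small $r$,
\begin{equation}\label{3.13}
 \mu(\Delta_r(x'))\approx r^{-2}W(B_r(\bar x))\,u(\bar x+re_n),\qquad\sup_{B_r(\bar x)}u\le Nu(\bar x+re_n).
\end{equation}
By the Lebesgue differentiation theorem, at almost every $x'$ the rescaled measures $r^{1-n}\mu(x'+r\,\cdot)$ converge weakly to $k(x')\,dy'$, with $k(x')<\infty$.

\emph{Step 1. We have $k(x')>0$ for almost every $x'$ with $\bar x\notin\cZ$.} Suppose not. By Lemma \ref{L2.5} and Definition \ref{D2.4}, there are a number $A$ and a compact set $F_0$ of positive measure such that, for $y'\in F_0$, we have $k(y')=0$ and
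\[
 A^{-1}\le r^{-n}W(B_r(\bar y))\le A\quad(0<r\le1/A),\qquad\int_0^{1/A}\eta(y',r)^2\,\frac{dr}r\le A .
\]
By \eqref{3.13}, $u(\bar y+\tau e_n)/\tau\to0$ as $\tau\to0$ for $y'\in F_0$.

Move the origin to the point of $\Gamma$ above a density point of $F_0$, magnify by a large factor, and normalize $u(e_n)=1$. The functions $W$ and $M$ are simply composed with the dilation, so the displayed bounds are preserved, and now hold up to $r=R$. Let $F$ be the part of the magnified set $F_0$ in $\overline\Delta_1$. We can make $|\Delta_1\setminus F|$ as small as we wish, without changing $A$.

Fix $\tau\in(0,1)$. The indicators of balls and the test functions in the definition of $\alpha$, with centers in a bounded set and $\tau\le r\le R$, form a relatively compact subset of $L^n$. So the weak convergence of $W^m$ and $M^m$ is uniform on them. Hence \eqref{3.1} holds for $L^m$, with $2A$ in place of $A$, when $m$ is large. Apply Lemma \ref{L3.1} to $u^m/u^m(e_n)$ and let $m\to\infty$. We find that the function $p=p_\tau$ built from $u$ satisfies \eqref{3.2}, with constants that depend only on $n,\nu,K,A$.

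Thus the family $\{p_\tau\}$ is uniformly integrable on $\Delta_1$. On $F$ we have $p_\tau(y')=u(\bar y+\tau e_n)/\tau\to0$, so $\int_Fp_\tau\,dx'\to0$. For every $t>1$,
\[
 \int_{\Delta_1\setminus F}p_\tau\,dx'\le t\,|\Delta_1\setminus F|+N/\log t .
\]
Choose $t$ large, and then the magnification, so that the right side is less than $c/2$. This contradicts the first inequality in \eqref{3.2}.

\emph{Step 2. The expansion.} Let $z\in\Gamma\setminus\cZ$ be such that $f$ is differentiable at $z'$ and the rescaled measures converge there, with $k:=k(z')\in(0,\infty)$. Take $z=0$. By \eqref{3.13}, $u(x)\le N_z|x|$ near $0$.

Let $r_j\to0$. Choose $m_j$ so large that the following hold for $v_j(x):=u^{m_j}(r_jx)/r_j$, $W_j(x):=W^{m_j}(r_jx)$ and $M_j(x):=M^{m_j}(r_jx)$:
\begin{itemize}
\item $v_j(x)-u(r_jx)/r_j\to0$ locally uniformly;
\item $M_j\rightharpoonup M(0)$ in $L^{n/(n-1)}_{\loc}$;
\item the measures associated with $v_j$ and $W_j$ converge weakly to $k\,dx'$ on $\{\ell=0\}$.
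\end{itemize}
The second property can be arranged because $0$ is a Lebesgue point of $M$ and \eqref{2.1} holds.

By (B1) and the interior H\"older estimate, a subsequence of $v_j$ converges locally uniformly to a function $v$ with $0\le v\le N_z|x|$. It vanishes in $\{\ell\le0\}$ and satisfies the two Pucci inequalities in $\{\ell>0\}$ in the viscosity sense. Krylov's boundary estimate for this class \cite{SS14} gives numbers $\kappa\ge0$ and $\gamma>0$ such that
\[
 |v(x)-\kappa\ell(x)|\le N(|x|/t)^{1+\gamma}\sup_{B_t}v\qquad\text{in }\{\ell>0\}\cap B_{t/2},
\]
for all $t>0$. Letting $t\to\infty$, we get $v=\kappa\ell^+$.

We show that $\kappa$ does not depend on the sequence. Apply \eqref{2.7} to the solutions $v_j-\kappa\ell$. It shows that $\int W_j|Dv_j-\kappa D\ell|^2\to0$ on compact subsets of $\{\ell>0\}$. On compact subsets of $\{\ell<0\}$, $v_j=0$ for large $j$. On a bounded part of the strip $\{|\ell|<\ve\}$, Cauchy's inequality and \eqref{2.7} give $\limsup\int W_j(|Dv_j|+1)\le N\ve^{1/2}$. So we can pass to the limit in \eqref{2.6}:
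\[
 k\int_{\{\ell=0\}}\phi\,dx'=-\kappa\int_{\{\ell>0\}}M(0):(2D\phi\otimes D\ell+\ell D^2\phi)\,dx=\kappa\,(M(0)D\ell\cdot D\ell)\int_{\{\ell=0\}}\phi\,dx'.
\]
Hence $\kappa=k/(M(0)D\ell\cdot D\ell)\in(0,\infty)$, and \eqref{3.12} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
The cone points are covered by countably many sets $C\subset\po$ of the following kind. In a suitable orthogonal coordinate system, and for some $K,h>0$, the cone $z+\{K|x'|<x_n<h\}$ lies in $\Omega$ for every $z\in C$. Moreover, $C\subset B_{r_0/2}(z_0)$, where $z_0\in C$ and $r_0:=h/(4K+4)$. Orthogonal changes of coordinates do not affect $\cZ$. Put
\[
 f(x'):=\inf_{z\in C}\,(z_n+K|x'-z'|).
\]
This function is Lipschitz. A point with $f(x')<x_n<z_{0,n}+h/2$ lies in one of the cones, and so in $\Omega$. Therefore $C\subset\Gamma$ and $\overline{G_{r_0}(z_0)}\setminus\Gamma\subset\Omega$.

Let $g\ge0$ be a continuous function on $\pa G_{r_0}(z_0)$, not identically zero, that is supported in the top face. Solve $L^mv^m=0$ in $G_{r_0}(z_0)$ with $v^m=g$ on the boundary. By (B1), a subsequence converges uniformly to a function $v$, and $v>0$ inside by the Harnack inequality. By Lemma \ref{L3.2}, $v$ has the expansion \eqref{3.12} at $\sigma$-almost every $z\in C\setminus\cZ$. At such a point $\bm n:=D\ell/|D\ell|$ is an inner normal to $\Omega$, because $f$ is differentiable at $z'$.

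Now let $u>0$ and $Lu\le0$ in $\Omega$. The support of $g$ is a compact subset of $\Omega$, so $u\ge cg$ there for some $c>0$. By Lemma \ref{L2.3}, $u\ge cv$ in $G_{r_0}(z_0)$, and \eqref{1.4} follows from \eqref{3.12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.4}]
Extend $u^+$ by zero to $B^0\setminus\Omega$, and let $\mu$ be its measure from Lemma \ref{L2.6}. For any Radon measure,
\[
 \limsup_{r\to0}r^{1-n}\mu(\overline{B_r(z)})<\infty
\]
outside a $\sigma$-null set \cite[Theorem 6.9]{Ma95}. Let $z\in(\po\cap B^0)\setminus\cZ$ have this property. Since $W(B_r(z))\ge c_zr^n$ for small $r$, the $j$-th term of the sum in \eqref{2.8} is at most $N_z2^{-j}r$. Let $k\to\infty$ in \eqref{2.8}. As $u^+(z)=0$, we obtain $\sup_{B_{r/2}(z)}u^+\le N_zr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.5}]
Let $C$, $v^m$ and $v$ be as in the proof of Theorem \ref{T1.3}. Let $z\in C\cap B^0$ be a point where $v$ satisfies \eqref{3.12} and $u$ satisfies \eqref{1.5}. By the two preceding proofs, $\sigma$-almost every point of $(C\cap B^0)\setminus\cZ$ is of this kind. The numbers
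\[
 c_r:=\inf_{G_r(z)}u/v
\]
are positive, increase as $r$ decreases, and have a finite limit $c_0$.

Let $w^m\ge0$ solve $L^mw^m=0$ in $G_{2r}(z)$ with boundary values $u-c_{2r}v$. By (B1) and Lemma \ref{L2.3} applied to $\pm u$, the solutions with boundary values $u$ converge uniformly to $u$. By the maximum principle, those with boundary values $v$ converge uniformly to $v$ along our subsequence. Hence $w^m\to w:=u-c_{2r}v$ uniformly. Applying (B3) to $w^m$ and $v^m$ and passing to the limit, we get
\[
 c_r-c_{2r}\ge c\,\frac{w(z+re_n)}{v(z+re_n)} .
\]
Therefore $w(z+re_n)=o(r)$ as $r\to0$. The Harnack inequality for $w^m$ extends this bound to the points of $C_\ve(z,\bm n)$ at distance $r/(K+1)$ from $z$. So $u(x)=c_0v(x)+o(|x-z|)$ in $C_\ve(z,\bm n)$, which gives \eqref{1.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.6}]
By Theorem \ref{T1.5}, (i) implies (iii) almost everywhere, and (iii) obviously implies (ii). We prove that (ii) implies (i) almost everywhere. Extend $u$ by zero, and let $\mu$ be its measure. The points outside $\cZ$ that satisfy (ii) are covered by countably many compact sets $E\subset\po\cap B^0$ such that
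\begin{equation}\label{3.14}
 \sup_{B_r(z)}u\ge cr,\qquad W(B_r(z))\ge cr^n\qquad(z\in E,\ r\le r_0),
\end{equation}
with $c$ and $r_0$ depending on $E$. By \eqref{2.9}, $\mu(B_r(z))\ge cr^{n-1}$ for $z\in E$ and small $r$. Hence $\sigma(E)<\infty$.

Decompose $\Omega$ into closed Whitney cubes $P$, with side lengths $l(P)$. Let $V$ be the union of the cubes with $l(P)\le l_0$ and $\dist(P,E)\le K_0\,l(P)$, where $K_0$ is large and $l_0$ is small. By the NTA property, both $V$ and its complement have positive lower density at each point of $E$.

The boundary of $V$ is contained in the union of $E$ and the boundaries of those cubes $P\subset V$ that touch a cube not in $V$. Apart from finitely many, these cubes satisfy $\dist(P,E)\approx K_0\,l(P)$. For such a cube, let $B_P$ be the ball of radius $l(P)$ centered at a point of $\po$ nearest to $P$. If $K_0$ is large, the distance to $E$ is comparable to $K_0\,l(P)$ throughout $B_P$. So the balls $B_P$ have bounded overlap. From \eqref{3.14}, (B2), the Harnack chain property and doubling, we get $\sup_{B_P}u\ge c\,l(P)$ and $W(B_P)\ge c\,l(P)^n$. By \eqref{2.9},
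\[
 \sum_Pl(P)^{n-1}\le N\sum_P\mu(B_P)<\infty .
\]
Thus $\sigma(\pa V)<\infty$, and $V$ has finite perimeter. The set $E$ lies in the measure theoretic boundary of $V$. By the theorems of De Giorgi and Federer \cite[Ch.~5]{EG}, at $\sigma$-almost every $z\in E$ the sets $(V-z)/r$ converge in $L^1_{\loc}$ to a half-space $\{\bm n\cdot x>0\}$.

Suppose that points $y_j\notin\Omega$ tend to such a point $z$ within $C_{1/2}(z,\bm n)$. By the NTA property, the ball with center $y_j$ and radius $|y_j-z|/4$ contains a ball of comparable radius that is disjoint from $\Omega$, and hence from $V$. This contradicts the convergence to a half-space. So $z$ is a cone point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.7}]
(i) We saw in the proof of Theorem \ref{T1.3} that the cone points of $\Omega$ lie on countably many Lipschitz graphs $\Gamma$. For each of them, Fubini's theorem gives
\[
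 \int_{\R^n}\sigma\big((\Gamma+y)\cap\cZ\big)\,dy=\int_\Gamma|\cZ-x|\,d\sigma(x)=0 .
\]

(ii) Take for $W^m$ a positive adjoint solution of the operator $\sum_{i,j<n}a^m_{ij}D_{ij}$ in $\R^{n-1}$; for $n=2$, take a multiple of $1/a^m_{11}$. Regarded as a function on $\R^n$, it is an adjoint solution for $L^m$. Then $M$ does not depend on $x_n$. Hence $\cZ=\cZ'\times\R$, where $\cZ'$ is a null set in $\R^{n-1}$.
\end{proof}

\end{document}
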